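\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathrm U}
\newcommand{\Y}{\mathrm Y}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Yangian multiplicity spaces\\ of arbitrary simple highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\gl_m$-singular vectors of weight $\mu$ in a simple highest weight
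$\gl_{m+n}$-module $L(\la)$ form a module over the Yangian $\Y(\gl_n)$.
Molev found its highest vector and highest weight when $L(\la)$ is
finite-dimensional. We remove all hypotheses on $\la$. For every
$\la\in\C^{m+n}$ and every dominant $\mu$, possibly singular or non-integral,
we decide when this module is nonzero, prove that it is then irreducible, and
give its highest vector and highest weight in terms of Schensted insertion.
In particular, we determine which finite-dimensional simple $\gl_m$-modules
are composition factors of an arbitrary $L(\la)$. The main theorem also holds
when some of the last $n$ indices are odd, so it covers all simple
finite-dimensional $\gl_{m|n}$-modules. For $n\ge2$, irreducibility fails for
every non-dominant $\mu$ and a suitable $\gl_{m+n}$-weight $\la$.
\end{abstract}

\section{Introduction}

Let $L(\la)$ be the simple $\gl_{m+n}$-module of highest weight $\la$, and let
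$L(\la)^+_\mu$ be its space of $\gl_m$-singular vectors of weight $\mu$.
Olshanski's centralizer construction \cite{O} makes this space a
$\Y(\gl_n)$-module. We ask when it is nonzero and which module it is.

\paragraph{Previous results.}
\begin{itemize}
\item For finite-dimensional $L(\la)$, the classical branching rule says that
the space is nonzero exactly when $\la_i\ge\mu_i\ge\la_{i+n}$. One obtains the
skew, or elementary, modules of Cherednik \cite{C}. Nazarov and Tarasov
\cite{NT} found their Drinfeld polynomials. Molev \cite[Theorem~4.2]{M1}
constructed the highest vector as a product of lowering operators and computed
the highest weight. Hopkins and Molev \cite{HM} gave a $q$-analogue.

\item For $\gl_m\subset\gl_{m|n}$, Molev \cite{M2} pointed out that the
multiplicity spaces of simple finite-dimensional modules are irreducible
Yangian modules, and identified them for \emph{covariant} $\la$. Skew modules
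of super Yangians were studied by Lu and Mukhin \cite{LM}, Lu \cite{L}, and
Futorny, Li and Zhang \cite{FLZ}, again for covariant $\la$.

\item Khoroshkin and Nazarov \cite{KN} proved general irreducibility results
for centralizer algebras acting on coinvariants of dominant weight. They
applied them to the tensor product of any simple highest weight $\gl_m$-module
with the symmetric or exterior algebra of $\C^m\otimes\C^n$; see also Arakawa
\cite{A}. Up to duality conventions, this corresponds to the case where
$\la_{m+1}=\dots=\la_{m+n}$ is generic, so that $L(\la)$ is parabolically
induced.
\end{itemize}

\paragraph{What is new.}
Theorem~\ref{main} extends \cite[Theorem~4.2]{M1} to \emph{every} $\la$, every
dominant $\mu$, and every choice of parities of the last $n$ indices. The
restriction of $L(\la)$ to $\gl_m$ need not be semisimple or locally finite.
Irreducibility is to be expected from \cite{KN,M2}. The main new assertions are
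the nonvanishing criterion, the highest vector and the highest weight, which to
my knowledge were not known in this generality. Although the character of
$L(\la)$ involves Kazhdan--Lusztig polynomials, these three answers are
elementary.

Theorem~\ref{branch} puts the criterion in a closed form, which extends the
inequalities $\la_i\ge\mu_i\ge\la_{i+n}$ to all simple highest weight modules.
Theorem~\ref{sharp} shows that the hypothesis on $\mu$ is optimal for
irreducibility. We do not describe $L(\la)^+_\mu$ for non-dominant $\mu$ in
general. Also, unlike \cite{LM,L}, we keep the subalgebra $\gl_m$ purely even.

The cell-by-cell induction and the use of quantum minors come from \cite{M1}.
The additional ingredients are a uniqueness argument that needs neither
finite-dimensionality nor a known branching rule (Proposition~\ref{step}), and
the solution of the resulting recursion by insertion. Related combinatorics
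occurs for $p$-adic groups in \cite{MW,GL}; those results are not used here.

\section{Statement of the results}

\subsection{The Yangian action}

Fix $m\ge0$, $n\ge1$ and parities $|a|\in\{0,1\}$ for $1\le a\le n$. Put
$\sigma_a=(-1)^{|a|}$. Let $\g$ be the general linear Lie superalgebra with
basis $E_{rs}$, $1\le r,s\le m+n$, where the indices $1,\dots,m$ are even and
$m+a$ has parity $|a|$. Brackets denote supercommutators. The \emph{even case}
is the case where all $|a|=0$, so that $\g=\gl_{m+n}$.

For $\la\in\C^{m+n}$, let $M(\la)$ and $L(\la)$ be the Verma module and its
simple quotient for the upper triangular Borel subalgebra. Let $\xi$ be the
highest vector. For $\mu\in\C^m$ put
\[
H_\mu=L(\la)^+_\mu=\{v\in L(\la): E_{ii}v=\mu_iv\ (i\le m),\quad
E_{ij}v=0\ (i<j\le m)\}.
\]
Define the minors
\begin{equation}\label{cdet}
E^{r_1\dots r_k}_{s_1\dots s_k}(u)=\sum_{\pi\in S_k}\sgn(\pi)\,
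(u+E)_{r_{\pi(1)}s_1}\cdots(u+E-k+1)_{r_{\pi(k)}s_k},
\end{equation}
and set
\[
Q(u)=E^{1\dots m}_{1\dots m}(u),\qquad
\tau_{ai}(u)=E^{i+1,\dots,m,\,m+a}_{i,\dots,m}(u).
\]
For $i,j\le m$ and $a,b\le n$ write
\[
A_{ij}=E_{ij},\quad B_{ib}=E_{i,m+b},\quad
C_{aj}=\sigma_aE_{m+a,j},\quad D_{ab}=\sigma_aE_{m+a,m+b},
\]
and define $n\times n$ matrices of Laurent series in $u^{-1}$ by
\begin{equation}\label{defT}
t(u)=u+D-C(u+A)^{-1}B,\qquad T(u)=Q(u)\,t(u-m).
\end{equation}
The entries of $t(u)$ commute with $\gl_m$, and $Q(u)$ is central in
$\U(\gl_m)[u]$.

Let $\Y$ be the (super) Yangian, with generating series $y_{ab}(u)$ and
relations
\[
(u-v)[y_{ab}(u),y_{cd}(v)]=(-1)^{|a||b|+|a||c|+|b||c|}
\bigl(y_{cb}(u)y_{ad}(v)-y_{cb}(v)y_{ad}(u)\bigr).
\]
The series $u^{-1}t_{ab}(u)$ satisfy these relations. Indeed, they are the
images of the generators under the standard quasideterminant embedding
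$\psi_m$ followed by evaluation \cite{M3,G,P}. Hence
\[
y_{ab}(u)\longmapsto \frac{T_{ab}(u)}{u(u-1)\cdots(u-m)}
\]
defines an action of $\Y$ on $H_\mu$. We shall see that $T_{ab}(u)$ is a
polynomial, equal in the even case to $E^{1\dots m,m+a}_{1\dots m,m+b}(u)$. So
in that case this is the action used in \cite{M1}. A vector of $H_\mu$ is
\emph{$\Y$-singular} if it is killed by all $T_{ab}(u)$ with $a<b$.

\subsection{The insertion array}

Put
\[
l_r=\la_r-r+1,\qquad x_i=\mu_i-i+1,\qquad d_a=\sigma_a\la_{m+a}-m .
\]
Write $y\preceq z$ if $z-y\in\Z_{\ge0}$, and $y\prec z$ if $z-y\in\Z_{>0}$.
Adjoin a least element $-\infty$. All maxima refer to this order, and
\emph{coset} means a coset of $\Z$ in $\C$.

The weight $\mu$ is \emph{dominant} if there is no pair $i<j$ with
$x_i\prec x_j$. This is dominance in the sense of category $\mathcal O$. It
holds in particular if $\mu$ is \emph{dominant integral}, meaning that
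$\mu_i-\mu_{i+1}\in\Z_{\ge0}$ for all $i<m$. For dominant $\mu$, the dimension
of $H_\mu$ is the multiplicity of the simple $\gl_m$-module $L_m(\mu)$ as a
composition factor of $L(\la)$ (Lemma~\ref{catO}).

We define $\ka_i^a\in(l_i+\Z)\cup\{-\infty\}$ for $1\le i\le m$ and
$0\le a\le n$. These numbers depend on $\la$ but not on $\mu$. Put
$\ka_i^0=l_i$. For $a=1,\dots,n$ in turn, start with the multiset
$R_a=\{d_a\}$. For $i=m,m-1,\dots,1$, perform the following step with
$y=\ka_i^{a-1}$.
\begin{itemize}
\item If $y=-\infty$, put $\ka_i^a=-\infty$ and leave $R_a$ unchanged.
\item Let $y$ be finite and $|a|=0$. If $R_a$ has elements $z\prec y$, remove
one copy of the largest such $z$ and put $\ka_i^a=z+1$. If it has none, put
$\ka_i^a=-\infty$. In both cases add $y$ to $R_a$.
\item Let $y$ be finite and $|a|=1$. If $R_a=\{y-1\}$, put $\ka_i^a=y$ and
replace $R_a$ by $\{y\}$. Otherwise put $\ka_i^a=y-1$ and leave $R_a$
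unchanged.
\end{itemize}
Up to a shift, the second rule is Schensted row insertion and the third is an
odd reflection. Clearly $\ka_i^0\succeq\ka_i^1\succeq\dots\succeq\ka_i^n$. Put
\[
(p_{ia},q_{ia})=
\begin{cases}
(\ka_i^{a-1},\ka_i^a),&|a|=0,\\
(\ka_i^a,\ka_i^{a-1}),&|a|=1.
\end{cases}
\]
In all cases, the net effect of step $i$ on $R_a$ is to add $p_{ia}$ and remove
$q_{ia}-1$, where $-\infty$ is ignored.

\subsection{Results}

\begin{theorem}\label{main}
Let $\la\in\C^{m+n}$ be arbitrary and let $\mu\in\C^m$ be dominant. Then
$L(\la)^+_\mu\ne0$ if and only if
\begin{enumerate}
\item[\rm(N1)] $\ka_i^n\preceq x_i\preceq l_i$ for $1\le i\le m$, and
\item[\rm(N2)] $l_i\preceq l_j$ whenever $i<j\le m$ and $x_i=x_j$.
\end{enumerate}
Suppose these conditions hold. Call $(i,c)$ a \emph{cell} if
$x_i\preceq c\prec l_i$, and give it the \emph{label}
$\ell(i,c)=\min\{a:\ka_i^a\preceq c\}$. Then $L(\la)^+_\mu$ is an irreducible
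$\Y$-module. Its $\Y$-singular vectors are the multiples of the nonzero vector
\begin{equation}\label{zeta}
\zeta=\prod_{i=1}^m\ \prod_{x_i\preceq c\prec l_i}
\tau_{\ell(i,c),\,i}(-c-i)\ \xi ,
\end{equation}
where the factors are ordered from left to right by increasing $i$ and then by
increasing $c$. Moreover $T_{aa}(u)\zeta=\La_a(u)\zeta$, where
\begin{equation}\label{weight}
\La_a(u)=(u+d_a)\prod_{i=1}^m
\frac{(u+x_i-1)\,\bigl(u+\max(x_i,p_{ia})\bigr)}{u+\max(x_i,q_{ia})-1}.
\end{equation}
\end{theorem}

Condition (N2) is empty when $\mu$ is dominant integral. In the even case, a
\emph{chain} is a sequence $1\le r_0<\dots<r_n\le m+n$ with
$l_{r_0}\succ\dots\succ l_{r_n}$. Necessarily $r_0\le m$.

\begin{theorem}\label{branch}
In the even case, for dominant $\mu$, condition {\rm(N1)} is equivalent to
\begin{equation}\label{chain}
x_i\preceq l_i\quad(1\le i\le m),\qquad
l_{r_n}+n\preceq x_{r_0}\quad\text{for every chain }r_0<\dots<r_n.
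\end{equation}
In particular, for any $\la\in\C^{m+n}$, a finite-dimensional simple
$\gl_m$-module $L_m(\mu)$ is a composition factor of $L(\la)$ if and only if
\eqref{chain} holds.
\end{theorem}

\begin{theorem}\label{sharp}
In the even case with $n\ge2$, for every non-dominant $\mu$ there is a $\la$
such that the $\Y(\gl_n)$-module $L(\la)^+_\mu$ is nonzero and reducible.
\end{theorem}

\begin{corollary}\label{super}
Let all $|a|=1$, and let $L(\la)$ be any simple finite-dimensional
$\gl_{m|n}$-module. Let $\la^-_i$ be the eigenvalue of $E_{ii}$ on its highest
vector for the Borel subalgebra given by the order $m+1,\dots,m+n,1,\dots,m$.
The $\gl_m$-constituents of $L(\la)$ are exactly the $L_m(\mu)$ with $\mu$
dominant integral and $\la_i^-\preceq\mu_i\preceq\la_i$ for all $i\le m$.
\end{corollary}

If all $\sigma_a$ have the same value $\sigma$, the series $y_{ab}(\sigma u)$
satisfy the relations of $\Y(\gl_n)$. The Drinfeld polynomials of a
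finite-dimensional irreducible $H_\mu$ are then the monic polynomials $P_a$
with $P_a(u+1)/P_a(u)=\La_a(\sigma u)/\La_{a+1}(\sigma u)$.

\begin{corollary}\label{drinfeld}
Suppose that all $\sigma_a=\sigma$ and that
$e_a=\la_{m+a}-\la_{m+a+1}\in\Z_{\ge0}$ for $a<n$. Let $\mu$ be dominant and
$H_\mu\neq0$. Put $N_a(u)=\prod(u+\sigma c)$, the product over the cells
$(i,c)$ of label $a$. Then $H_\mu$ is finite-dimensional, with Drinfeld
polynomials
\[
P_a(u)=\frac{N_a(u)}{N_{a+1}(u-1)}\prod_{k=0}^{e_a-1}(u+\sigma d_{a+1}+k).
\]
\end{corollary}

\begin{example}
In the even case let $L(\la)$ be finite-dimensional. Then
$\ka_i^a=l_{i+a}+a$. So (N1) reads $\la_{i+n}\preceq\mu_i\preceq\la_i$, and
$\ell(i,c)$ is the increased leglength of \cite{M1} for the box in row $i$ and
column $c+i$. Formula \eqref{weight} becomes
\[
\La_a(u)=\prod_{i=1}^{m+1}
\bigl(u+\operatorname{middle}\{\mu_{i-1},\mu_i,\la_{i+a-1}\}-i+1\bigr),
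\]
with $\mu_0=+\infty$ and $\mu_{m+1}=-\infty$. This is \cite[Theorem~4.2]{M1}.
\end{example}

\begin{example}
Take $\gl_3\subset\gl_5$ and $\la=(5,8,6,9,5)$. Then $(d_1,d_2)=(6,2)$ and
\[
\ka^0=(5,7,4),\qquad \ka^1=(5,7,-\infty),\qquad \ka^2=(-\infty,3,-\infty).
\]
So an integer weight $\mu_1\ge\mu_2\ge\mu_3$ occurs exactly when $\mu_1\le5$
and $\mu_2\ge4$. For $\mu=(4,4,4)$ we get $P_1(u)=u+2$. Thus $L_3(4,4,4)$ has
multiplicity two in $L(\la)$.
\end{example}

\begin{example}
The $14$-dimensional $\gl_{2|2}$-module $\mathfrak{psl}_{2|2}$ has the
atypical, non-covariant highest weight $(1,0\,|\,0,-1)$. Here $\ka^0=(1,-1)$,
$\ka^1=(0,-1)$ and $\ka^2=(0,-2)$. The weights $\mu$ that occur are $(1,0)$,
$(0,0)$, $(1,-1)$, $(0,-1)$. The corresponding Drinfeld polynomials are $u+1$,
$u(u+1)$, $1$, $u$, and the multiplicities are $2,3,1,2$.
\end{example}

\section{Preliminary reductions}

The map $E_{rs}\mapsto E_{sr}$ extends to an anti-automorphism $*$ of the
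associative algebra $\U(\g)$, with $(XX')^*=X'^*X^*$. It gives a nondegenerate
symmetric contravariant form $\langle\ ,\ \rangle$ on $L=L(\la)$ with
$\langle\xi,\xi\rangle=1$. The weight spaces of $L$ are finite-dimensional and
mutually orthogonal. Since $((A^k)_{ij})^*=(A^k)_{ji}$, we have
\begin{equation}\label{star}
t_{ab}(u)^*=\sigma_a\sigma_b\,t_{ba}(u).
\end{equation}
The polynomial $Q(u)$ acts on $H_\mu$ by $\prod_i(u+x_i)$. So the
$\Y$-submodules of $H_\mu$ are the subspaces stable under the $t_{ab}(u)$. They
are stable under the $D_{aa}$, hence are sums of weight spaces. By
\eqref{star}, their orthogonal complements in $H_\mu$ are submodules.

Let $\n_-$ be the strictly lower triangular subalgebra of $\gl_m$. For a
$\gl_m$-module $X$, write $X_\mu$ for its weight space of weight $\mu$. Below,
\emph{character} means the character with respect to the $E_{m+a,m+a}$.
Contravariance shows that $H_\mu$ is the orthogonal complement of
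$(\n_-L)_\mu$ in $L_\mu$. Hence, for every $\mu$,
\begin{equation}\label{ch1}
\operatorname{ch}H_\mu=\operatorname{ch}(L/\n_-L)_\mu .
\end{equation}
The Poincar\'e--Birkhoff--Witt (PBW) theorem gives
\begin{equation}\label{ch2}
\operatorname{ch}\bigl(M(\la)/\n_-M(\la)\bigr)_\mu
=\chi\prod_{i=1}^m h_{l_i-x_i}.
\end{equation}
Here $\chi$ is the character of the Verma module with highest weight
$(\la_{m+1},\dots,\la_{m+n})$. The factor $h_k$ is the character of the $k$th
supersymmetric power of the span of $E_{m+1,i},\dots,E_{m+n,i}$. It does not
depend on $i$, and $h_k=0$ for $k\notin\Z_{\ge0}$.

\begin{lemma}\label{catO}
Let $\mu$ be dominant. The form is nondegenerate on $H_\mu$, and
$\dim H_\mu=[L:L_m(\mu)]$. If $H_\mu\ne0$, then $x_i\preceq l_i$ for all $i$
and {\rm(N2)} holds.
\end{lemma}

\begin{proof}
We use standard facts about category $\mathcal O$ \cite{H}. Each joint
eigenspace of the $E_{m+a,m+a}$ in $M(\la)$ is the tensor product of a
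$\gl_m$-Verma module with a finite-dimensional module. So all subquotients of
$M(\la)$ are direct sums of modules in $\mathcal O(\gl_m)$.

Let $X\in\mathcal O(\gl_m)$, and let $X'$ be its summand with the generalized
central character of $L_m(\mu)$. The other summands contribute neither to
$X^+_\mu$ nor to $(X/\n_-X)_\mu$. Dominance means that $\mu$ is maximal in its
dot orbit, so no weight of $X'$ is larger than $\mu$. Therefore
\[
X^+_\mu=X'_\mu\xrightarrow{\ \sim\ }(X/\n_-X)_\mu .
\]
This functor of $X$ is exact, and its dimension is $[X:L_m(\mu)]$. It also
follows that $H_\mu\cap\n_-L=0$, which gives nondegeneracy.

The condition $x_i\preceq l_i$ is necessary by \eqref{ch1} and \eqref{ch2}.
Suppose it holds but (N2) fails. Then $x_i=x_j$ and $l_i\succ l_j$ for some
$i<j\le m$. Define $\tilde\la$ by exchanging $l_i$ and $l_j$. Verma's embedding
theorem for $\gl_m$, followed by parabolic induction, makes $M(\tilde\la)$ a
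proper submodule of $M(\la)$. The characters \eqref{ch2} for $\la$ and
$\tilde\la$ are equal. So our exact functor kills $M(\la)/M(\tilde\la)$, and
hence kills $L$.
\end{proof}

For $m\ge1$, let $\g^\circ$ be the subalgebra on the indices $2,\dots,m+n$.
Let $\la^\circ,\mu^\circ$ be obtained by deleting the first coordinates, and
let $T^\circ$ be the matrix \eqref{defT} for $\g^\circ$. Write $\ep_r$ for the
standard basis weights.

\begin{lemma}\label{top}
Let $m\ge1$ and let $\mu$ be arbitrary.
\begin{enumerate}
\item[\rm(a)] If $\mu_1=\la_1$, then $H_\mu=L(\la^\circ)^+_{\mu^\circ}$, with
the same form, and $T(u)=(u+x_1)T^\circ(u-1)$ on this space.
\item[\rm(b)] If $\mu_1\ne\la_1$, then $v\mapsto(B_{11}v,\dots,B_{1n}v)$ is an
injection $H_\mu\to(H_{\mu+\ep_1})^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By PBW, the $\la_1$-eigenspace of $E_{11}$ is $L^\circ=\U(\g^\circ)\xi$, and
the other eigenspaces lie in $\sum_{r>1}E_{r1}L$. The form is nondegenerate on
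$L^\circ$, so $L^\circ=L(\la^\circ)$. Each $E_{1r}$ with $r>1$ kills $L^\circ$.

Consider a monomial $C_{ai_1}A_{i_1i_2}\cdots B_{i_kb}$ with some $i_j=1$. Its
rightmost factor outside $\g^\circ$ has the form $E_{1r}$ with $r>1$, so the
monomial kills $L^\circ$. Thus $t(u)=t^\circ(u)$ on $L^\circ$. Comparing the
eigenvalues of $Q(u)$ and $Q^\circ(u-1)$ gives (a).

Each $B_{1k}$ commutes with $E_{ij}$ for $i<j\le m$, so it maps $H_\mu$ to
$H_{\mu+\ep_1}$. A vector in the kernel of the map in (b) is killed by all
$E_{1r}$ with $r>1$. It is therefore orthogonal to $\sum_{r>1}E_{r1}L$, which
contains $L_\mu$. So it is zero.
\end{proof}

\section{Raising and lowering operators}

The identities of this section are versions, for arbitrary parities, of
identities in \cite[\S\S3--4]{M1} and \cite[\S3]{M2}. We include proofs. The
relations of $\g$ give $[A_{ij},D_{ab}]=0$, $[B_{ia},B_{jb}]=0$, and
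\begin{equation}\label{rel}
\begin{gathered}
{}[A_{ij},B_{kb}]=\delta_{jk}B_{ib},\qquad
[A_{ij},C_{ak}]=-\delta_{ik}C_{aj},\qquad
[B_{ik},D_{ab}]=\sigma_a\delta_{ak}B_{ib},\\
C_{aj}B_{ib}-(-1)^{|a||b|}B_{ib}C_{aj}=\delta_{ij}D_{ab}-\delta_{ab}A_{ij}.
\end{gathered}
\end{equation}
In this section and the next, $m\ge1$, $c=x_1=\mu_1$ and $\nu=\mu+\ep_1$.

\begin{lemma}
For any $\mu$, any $v\in H_\mu$ and $1\le a,b,k\le n$,
\begin{equation}\label{exch}
(u+c+1)B_{1k}T_{ab}(u)v
=(-1)^{|k|(|a|+|b|)}(u+c)\,T_{ab}(u)B_{1k}v+(-1)^{|k||a|}\,T_{ak}(u)B_{1b}v .
\end{equation}
\end{lemma}

\begin{proof}
Put $G=(u+A)^{-1}$, $X=GB$ and $\epsilon=(-1)^{|k||a|}$. From \eqref{rel},
\[
[B_{1k},G_{ij}]=X_{ik}G_{1j},\qquad
[B_{1k},C_{ai}]=\epsilon(\delta_{ak}A_{1i}-\delta_{1i}D_{ak}).
\]
Since $B-AX=uX$, the Leibniz rule gives
\[
[B_{1k},t_{ab}(u)]
=\epsilon\bigl(\delta_{ak}(B-AX)_{1b}+D_{ak}X_{1b}-(CX)_{ak}X_{1b}\bigr)
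=\epsilon\,t_{ak}(u)X_{1b}.
\]
Also $[A_{1j},X_{jb}]=X_{1b}$ for each $j$. Hence
\[
B_{1b}v=\sum_{j=1}^m(u\delta_{1j}+A_{1j})X_{jb}v=(u+c+m)X_{1b}v .
\]
Combine the last two displays and replace $u$ by $u-m$. Multiplying by
$(u+c)(u+c+1)\prod_{j\ge2}(u+x_j)$ gives \eqref{exch}.
\end{proof}

The remaining identities reduce to $\gl_{m+1}$. Put $N=m+1$, and consider words
in the generators $E_{rs}$ of $\gl_N$. Call a word \emph{linear} if it has just
one letter involving $N$, and that letter is $E_{Nj}$ with $j\le m$. Call it
\emph{bilinear} if its letters involving $N$ are one of the following: none; a
single $E_{NN}$; or one $E_{Nj}$ and one $E_{iN}$ with $i,j\le m$.

Given $a,b$, \emph{polarize} such a word by substituting
\[
E_{Nj}\mapsto C_{aj},\qquad E_{iN}\mapsto B_{ib},\qquad E_{NN}\mapsto D_{ab}.
\]
Then multiply by $\delta_{ab}$ if no letter involved $N$, and by
$(-1)^{|a||b|}$ if a letter $B$ stands to the left of a letter $C$.

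\begin{lemma}\label{polar}
If a linear combination of bilinear words, or of linear words, vanishes in
$\U(\gl_N)$, then its polarization vanishes in $\U(\g)$.
\end{lemma}

\begin{proof}
Using \eqref{rel}, move the letters $A_{ij}$ to the left, and then move $C$ to
the left of $B$. A polarized bilinear combination becomes
\[
\delta_{ab}z+z'D_{ab}+\sum_{i,j}z_{ij}C_{aj}B_{ib},
\qquad z,z',z_{ij}\in\U(\gl_m).
\]
The coefficients do not depend on $n$, $a$, $b$ or the parities. They vanish by
the PBW theorem for $\gl_N$, which is the case $n=1$, $|1|=0$. For linear words
use the normal form $\sum_jz_jC_{aj}$.
\end{proof}

We use the following standard facts in $\U(\gl_N)$ \cite[\S1, \S4.2]{M1}. The
minors \eqref{cdet} are skew-symmetric in the upper indices and in the lower
indices. They also have the row expansion
\[
\sum_\pi\sgn(\pi)\,(u+E-k+1)_{r_1s_{\pi(1)}}\cdots(u+E)_{r_ks_{\pi(k)}}.
\]
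The commutator of $E_{ij}$ with a minor is the sum of the minors obtained by
changing an upper index $j$ to $i$, minus the sum of those obtained by changing
a lower index $i$ to $j$. Finally, the quantum comatrix identity gives
\[
Q(u)=E^{1\dots N}_{1\dots N}(u)\,\bigl((u-m+E)^{-1}\bigr)_{NN}.
\]
By block inversion, this says that $T_{11}(u)=E^{1\dots N}_{1\dots N}(u)$ for
$\g=\gl_N$. Apply Lemma~\ref{polar} to each coefficient. It shows that in
general $T_{ab}(u)$ is the polarization of this determinant. In particular,
$T_{ab}(u)$ is a polynomial, and in the even case it equals
$E^{1\dots m,m+a}_{1\dots m,m+b}(u)$.

\begin{lemma}\label{lower}
The operator $s_a=\sigma_a\tau_{a1}(-c-1)$ maps $H_\nu$ to $H_\mu$. For
$\eta\in H_\nu$ and $v\in H_\mu$,
\begin{align}
B_{1b}\,s_a\eta&=(-1)^{m+|a||b|}\,T_{ab}(-c)\eta,\label{Bs}\\
\langle v,s_a\eta\rangle&=\sigma_a\gamma\,\langle B_{1a}v,\eta\rangle,
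\qquad\text{where }\gamma=\prod_{j=2}^m(c+1-x_j).\label{adj}
\end{align}
If $\mu$ is dominant, then $\gamma\ne0$.
\end{lemma}

\begin{proof}
For $i\le m$, let $\Delta_{ai}(u)$ be the polarization of
$E^{1\dots\hat\imath\dots N}_{1\dots m}(u)$, where the upper index $i$ is
omitted. Then $s_a=\Delta_{a1}(-c-1)$. Each identity for minors used below is
first read in $\U(\gl_N)$ and then polarized.

For $i\ge2$ the minor contains row $1$. Move this row to the last place and use
the row expansion. Every term ends with a factor $u\delta_{1j}+A_{1j}$. Since
$\nu_1=c+1$, we get
\begin{equation}\label{kill}
\Delta_{ai}(-c-1)\eta=0\qquad(2\le i\le m).
\end{equation}
For $1\le k<m$, the commutator rule and skew-symmetry give
$[A_{k,k+1},\Delta_{a1}(u)]=\delta_{k1}\Delta_{a2}(u)$. By \eqref{kill}, the
vector $s_a\eta$ is $\gl_m$-singular. Its $\gl_m$-weight is $\mu$.

Next, move column $N$ of $E^{1\dots N}_{1\dots N}(u)$ to the first place and
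expand along it. This gives
\[
T_{ab}(u)=(u\delta_{ab}+D_{ab})Q(u-1)
+(-1)^{|a||b|}\sum_{i=1}^m(-1)^{m+i-1}B_{ib}\Delta_{ai}(u-1).
\]
Put $u=-c$ and apply both sides to $\eta$. Since $Q(-c-1)\eta=0$, equation
\eqref{kill} gives \eqref{Bs}.

Finally, expansion along the first column gives
\[
\Delta_{a1}(u)\equiv(-1)^{m-1}C_{a1}E^{2\dots m}_{2\dots m}(u-1)
\pmod{\n_-\U(\g)[u]}.
\]
The last minor acts on $\eta$ by $\prod_{j\ge2}(u+x_j)$. Thus
$s_a\eta\equiv\gamma C_{a1}\eta$ modulo $\n_-L$, which gives \eqref{adj}.
Dominance of $\mu$ excludes $x_j=x_1+1$, so $\gamma\ne0$.
\end{proof}

\section{The step for one cell}

\begin{proposition}\label{step}
Let $\mu$ be dominant with $c=x_1\prec l_1$. Suppose that the $\Y$-singular
vectors of $H_\nu$ form a line $\C\zeta'$, that
$\langle\zeta',\zeta'\rangle\ne0$, and that $T_{aa}(u)\zeta'=\La'_a(u)\zeta'$.
Then $H_\mu\ne0$ if and only if $\La'_a(-c)\ne0$ for some $a$.

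In that case let $\ell$ be the least such $a$. Then $H_\mu$ is irreducible, its
$\Y$-singular vectors are the multiples of $\zeta=s_\ell\zeta'$, and
$\langle\zeta,\zeta\rangle\ne0$. Moreover $T_{aa}(u)\zeta=\La_a(u)\zeta$, where
\begin{equation}\label{rec}
\frac{\La_a(u)}{\La'_a(u)}=
\begin{cases}
(u+c-1)/(u+c),&a<\ell,\\
(u+c+\sigma_\ell)/(u+c+1),&a=\ell,\\
(u+c)/(u+c+1),&a>\ell.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
If $\La'_a(-c)\ne0$, then $s_a\zeta'\ne0$ by \eqref{Bs}, so $H_\mu\ne0$. From
now on assume $H_\mu\ne0$.

Define the \emph{depth} of a weight $\omega$ of $L$ as the height of
$\la-\omega$. It is a nonnegative integer, and $T_{ab}(u)$ decreases it when
$a<b$. So in any nonzero submodule of $H_\mu$, the weight vectors of least
depth are $\Y$-singular. Note also that the space of $\Y$-singular vectors is
spanned by weight vectors.

\medskip\noindent
\emph{Step 1: the index of a singular vector.}
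Let $v\in H_\mu$ be a nonzero $\Y$-singular weight vector, and put
$v_k=B_{1k}v$. By Lemma~\ref{top}(b), some $v_k$ is nonzero. Call the largest
such $k$ the \emph{index} of $v$. For $a<b$ and any $k$, equation \eqref{exch}
gives
\begin{equation}\label{sing}
(-1)^{|k||b|}(u+c)\,T_{ab}(u)v_k+T_{ak}(u)v_b=0 .
\end{equation}
If also $a<k$, we may exchange $b$ and $k$. Eliminating $T_{ak}(u)v_b$ gives
$((u+c)^2-1)T_{ab}(u)v_k=0$, so $T_{ab}(u)v_k=0$.

Now let $k$ be the index. If $k\le a<b$, then $v_b=0$, and \eqref{sing} again
gives $T_{ab}(u)v_k=0$. Thus $v_k$ is $\Y$-singular, so it is a nonzero
multiple of $\zeta'$. In particular,
\[
\operatorname{wt}v=\operatorname{wt}\zeta'-\ep_1+\ep_{m+k}.
\]
So the weight and the index of $v$ determine each other, and the depth
increases strictly with the index. On the $\Y$-singular vectors of this weight,
$B_{1k}$ is an injective map to $\C\zeta'$. These vectors therefore form a
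line.

For $a<k$, use \eqref{sing} with $(b,k)$ replaced by $(k,a)$:
\begin{equation}\label{div}
(-1)^{|a||k|}(u+c)\,T_{ak}(u)v_a=-\La'_a(u)\,v_k .
\end{equation}
Since $T_{ak}(u)$ is a polynomial, it follows that
\begin{equation}\label{zeros}
\La'_a(-c)=0\quad\text{for all $a$ less than the index of $v$.}
\end{equation}

\medskip\noindent
\emph{Step 2: uniqueness.}
Choose a weight of least depth in $H_\mu$. Its weight space consists of
$\Y$-singular vectors, so by Step~1 it is a line $\C v$. By Lemma~\ref{catO},
$\langle v,v\rangle\ne0$. Let $k$ be the index of $v$. The vector $s_k\zeta'$
lies in this weight space, and \eqref{adj} gives
\[
\langle v,s_k\zeta'\rangle=\sigma_k\gamma\langle v_k,\zeta'\rangle\ne0 .
\]
So $s_k\zeta'$ is a nonzero multiple of $v$. Hence $B_{1k}s_k\zeta'\ne0$, and
\eqref{Bs} gives $\La'_k(-c)\ne0$. Together with \eqref{zeros}, this shows that
$\ell$ exists and equals $k$.

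Any nonzero $\Y$-singular weight vector has index at most $\ell$, by
\eqref{zeros}. It has index at least $\ell$, because $v$ has least depth. So it
is a multiple of $\zeta=s_\ell\zeta'$.

\medskip\noindent
\emph{Step 3: irreducibility.}
Every nonzero submodule contains a nonzero $\Y$-singular vector, hence contains
$\zeta$. The orthogonal complement of $\Y\zeta$ is a submodule that does not
contain $\zeta$, so it is zero. As the weight spaces are finite-dimensional,
$\Y\zeta=H_\mu$. Thus $H_\mu$ is irreducible.

\medskip\noindent
\emph{Step 4: eigenvalues.}
The weight space $\C v$ is stable under $T_{aa}(u)$. Taking $b=a$ and $k=\ell$
in \eqref{exch}, we get
\[
(u+c+1)\La_a(u)v_\ell=(u+c)\La'_a(u)v_\ell+(-1)^{|a||\ell|}T_{a\ell}(u)v_a .
\]
The last term is zero for $a>\ell$, and is $\sigma_\ell\La'_\ell(u)v_\ell$ for
$a=\ell$. For $a<\ell$ it is $-\La'_a(u)v_\ell/(u+c)$, by \eqref{div}. This
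proves \eqref{rec}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We need a version of the row bumping lemma.

\begin{lemma}\label{bump}
Let $i<j\le m$ and $l_i\preceq l_j$. Suppose that no $l_k$ with $i<k<j$ lies in
$l_i+\Z$. Then $\ka_i^a\preceq\ka_j^a$ for all $a$.
\end{lemma}

\begin{proof}
Use induction on $a$. Put $y'=\ka_i^{a-1}$ and $y=\ka_j^{a-1}$, so that
$y'\preceq y$. We may assume that $y'$ is finite. The steps strictly between
$j$ and $i$ do not change the part of $R_a$ lying in $l_i+\Z$.

Let $|a|=0$. If step $i$ removes nothing, there is nothing to prove. Otherwise
it removes an element $z'\prec y'\preceq y$. Step $j$ added only $y$, so $z'$
was present before step $j$. Hence step $j$ removed some $z\succeq z'$.

Let $|a|=1$. The assertion could fail only if $y'=y$, $\ka_j^a=y-1$ and
$\ka_i^a=y$. But $\ka_j^a=y-1$ means that $R_a\ne\{y-1\}$ at step $j$. This
remains true at step $i$, so $\ka_i^a=y-1$.
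\end{proof}

By Lemma~\ref{catO}, we may assume (N2) and $x_i\preceq l_i$ for all $i$. We
prove the theorem, together with the assertion $\langle\zeta,\zeta\rangle\ne0$,
by induction on $m+\sum_i(l_i-x_i)$. For $m=0$ we have $H_\mu=L(\la)$ and
$T(u)=u+D$, and everything is clear.

\medskip\noindent
\emph{Case 1: $x_1=l_1$.}
Condition (N1) holds for $i=1$, and there are no cells with $i=1$. The factor
$i=1$ of \eqref{weight} is $u+x_1$. Passing to $(\la^\circ,\mu^\circ)$ lowers
the remaining indices by one. It also adds $1$ to all the remaining numbers
$l_i$, $x_i$, $d_a$ and $\ka_i^a$. The result follows from Lemma~\ref{top}(a)
and the induction hypothesis.

\medskip\noindent
\emph{Case 2: $c=x_1\prec l_1$.}
The weight $\nu=\mu+\ep_1$ is dominant. It satisfies our standing assumptions,
because no $x_j$ equals $c+1$. If $\nu$ fails (N1), so does $\mu$. In that case
$H_\nu=0$, and $H_\mu=0$ by Lemma~\ref{top}(b).

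So assume that $\nu$ satisfies (N1). Then $\mu$ satisfies (N1) if and only if
$\ka_1^n\preceq c$. By induction, Proposition~\ref{step} applies, with $\La'_a$
given by \eqref{weight} with $x_1$ replaced by $c+1$.

We compute the order of $\La'_a(u)$ at $u=-c$. Write $[S]$ for $1$ if the
statement $S$ is true, and for $0$ otherwise. The factor $i=1$ has order
$[q_{1a}\succ c+1]$. For $j\ge2$, dominance gives $x_j\preceq c$ or
$x_j\notin c+\Z$. In both cases the $j$th factor has order
\[
[p_{ja}=c]-[q_{ja}-1=c]+[x_j=c\text{ and }p_{ja}\prec c].
\]
Let $\rho_a$ be the multiplicity of $c$ in $R_a$ just before step $i=1$. Since
step $j$ adds $p_{ja}$ and removes $q_{ja}-1$,
\[
\rho_a=[d_a=c]+\sum_{j\ge2}\bigl([p_{ja}=c]-[q_{ja}-1=c]\bigr).
\]
Therefore
\begin{equation}\label{ord}
\operatorname{ord}_{u=-c}\La'_a(u)
=\rho_a+[q_{1a}\succ c+1]+\#\{j\ge2: x_j=c,\ p_{ja}\prec c\}.
\end{equation}
All three terms are nonnegative.

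\medskip\noindent
\emph{Claim 1. If $\ka_1^a\succ c$, then $\La'_a(-c)=0$.}

We have $q_{1a}\succeq\ka_1^a\succeq c+1$. If $q_{1a}\succ c+1$, the second
term of \eqref{ord} is positive. Suppose $q_{1a}=c+1$. If $|a|=0$, then step
$1$ removes $c$ from $R_a$. If $|a|=1$, then $\ka_1^{a-1}=\ka_1^a=c+1$, so
$R_a=\{c\}$ before step $1$. In both cases $\rho_a>0$.

\medskip\noindent
\emph{Claim 2. If $\ka_1^a\preceq c\prec\ka_1^{a-1}$, then $\La'_a(-c)\ne0$.}

Let $|a|=0$. Then $q_{1a}\preceq c$. Also $\rho_a=0$, since otherwise step $1$
would remove an element $z\succeq c$ and give $\ka_1^a\succ c$. Now let
$|a|=1$. Then $\ka_1^{a-1}=c+1$ and $\ka_1^a=c$, so $q_{1a}=c+1$ and
$\rho_a=0$. In both cases the first two terms of \eqref{ord} vanish, and
$p_{1a}\succeq c$.

Suppose that $x_j=c$ for some $j\ge2$. By dominance, every $x_k\in c+\Z$ with
$k\le j$ equals $c$. By (N2), the corresponding $l_k$ increase weakly. Repeated
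use of Lemma~\ref{bump} gives $p_{ja}\succeq p_{1a}\succeq c$. So the third
term vanishes too, which proves Claim~2.

\medskip
By the two claims and Proposition~\ref{step}, $H_\mu\ne0$ exactly when
$\ka_1^n\preceq c$. In that case the integer $\ell$ of the proposition is the
label $\ell(1,c)$. This gives irreducibility, the uniqueness of the singular
line, formula \eqref{zeta}, and $\langle\zeta,\zeta\rangle\ne0$.

It remains to check \eqref{weight}. In passing from $\nu$ to $\mu$, only the
factor
\[
f(x)=\frac{(u+x-1)(u+\max(x,p_{1a}))}{u+\max(x,q_{1a})-1}
\]
changes, from $f(c+1)$ to $f(c)$. There are four cases:
\[
\begin{array}{l|l|l}
&\text{position of }p_{1a},\,q_{1a}&f(c)/f(c+1)\\ \hline
a<\ell&p_{1a},\,q_{1a}\succeq c+1&(u+c-1)/(u+c)\\
a=\ell,\ |a|=0&p_{1a}\succeq c+1,\ \ q_{1a}\preceq c&1\\
a=\ell,\ |a|=1&p_{1a}=c,\ \ q_{1a}=c+1&(u+c-1)/(u+c+1)\\
a>\ell&p_{1a},\,q_{1a}\preceq c&(u+c)/(u+c+1)
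\end{array}
\]
These ratios agree with \eqref{rec}. The theorem is proved. \qed

\section{The branching rule and the corollaries}

\begin{proof}[Proof of Theorem~\ref{branch}]
For a word $w$ in a totally ordered alphabet and $k\ge1$, let $b_k(w)$ be the
largest last letter of a strictly decreasing subsequence of length $k$. Put
$b_k(w)=-\infty$ if there is no such subsequence. For $k\ge2$, appending a
letter $z$ gives
\begin{equation}\label{append}
b_k(wz)=
\begin{cases}
\max(b_k(w),z),&z<b_{k-1}(w),\\
b_k(w),&\text{otherwise.}
\end{cases}
\end{equation}

Insert the letters of $w$, from right to left, into an initially empty row.
Each letter bumps the largest strictly smaller entry, if there is one. Form a
word $w'$ by replacing each letter of $w$ with the entry it bumps, and deleting
the letters that bump nothing. We claim that
\begin{equation}\label{schensted}
b_k(w')=b_{k+1}(w)\qquad(k\ge1).
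\end{equation}
Indeed, iterating this procedure is Schensted insertion of the reversed word,
for the reversed order of the alphabet. The tableau of $w'$ is that of $w$
without its first row. The entries $\ge z$ form the tableau of the subword of
letters $\ge z$. By Schensted's theorem \cite{S}, \cite[Chapter~3]{F}, the
number of rows of this subtableau is the greatest length of a strictly
decreasing subsequence of that subword. So $b_k(w)$ is the largest entry of row
$k$, and \eqref{schensted} follows.

Fix a coset $\Omega$ and an index $i\le m$. In the following words, delete all
letters outside $\Omega$, including $-\infty$:
\[
w_a=(\ka_i^a-a,\dots,\ka_m^a-a),\qquad
\tilde w_a=(l_i,l_{i+1},\dots,l_{m+a}).
\]
Since $d_a-(a-1)=l_{m+a}$, the definition of the array says that
$w_a=(w_{a-1}\,l_{m+a})'$. Here the last letter is omitted if it is outside
$\Omega$. We have $w_0=\tilde w_0$. Induction on $a$ gives, for all $k\ge1$,
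\[
b_k(w_a)=b_{k+1}(w_{a-1}\,l_{m+a})
=b_{k+a}(\tilde w_{a-1}\,l_{m+a})=b_{k+a}(\tilde w_a).
\]
The middle equality uses \eqref{append} and the induction hypothesis for $k$
and $k+1$. For $k=1$ and $a=n$ we obtain
\begin{equation}\label{maxeq}
\max\{\ka_j^n: i\le j\le m,\ l_j\in\Omega\}
=n+\max\{l_{r_n}: \text{chains with } r_0\ge i,\ l_{r_0}\in\Omega\},
\end{equation}
where $\max\varnothing=-\infty$.

Assume that $x_j\preceq l_j$ for all $j$. By dominance, the $x_j$ in each coset
decrease weakly. Suppose (N1) holds, and take a chain with $r_0=i$. By
\eqref{maxeq} there is $j\ge i$ with
\[
l_{r_n}+n\preceq\ka_j^n\preceq x_j\preceq x_i .
\]
Conversely, suppose \eqref{chain} holds and $\ka_i^n$ is finite. By
\eqref{maxeq} there is a chain with $r_0\ge i$ and
\[
\ka_i^n\preceq l_{r_n}+n\preceq x_{r_0}\preceq x_i .
\]
This proves the equivalence. The last assertion follows from
Theorem~\ref{main} and Lemma~\ref{catO}.
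\end{proof}

\begin{proof}[Proof of Corollary~\ref{super}]
Recall the odd reflection rule \cite[Chapter~1]{CW}. Suppose that the even
index $i$ immediately precedes the odd index $m+a$, and that $\omega$ is the
highest weight for this order. After the two indices are exchanged, the highest
weight is $\omega$ if $\omega_i+\omega_{m+a}=0$. Otherwise it is
$\omega-\ep_i+\ep_{m+a}$.

For $a=1,\dots,n$ in turn, move $m+a$ past $m,m-1,\dots,1$. Just before it
passes $i$, put $y=\omega_i-i+1$ and $z=-\omega_{m+a}-i$. Initially $z=d_a$.
The condition $\omega_i+\omega_{m+a}=0$ means $z=y-1$. If it holds, $y$ is
unchanged and the next value of $z$ is $z+1$. Otherwise $y$ drops by one and
the next value of $z$ is unchanged. This is the rule defining the array, with
$R_a=\{z\}$. Hence $\ka_i^n=\la_i^--i+1$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{drinfeld}]
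The vector $\xi$ generates a finite-dimensional $\gl_n$-module. By PBW, $L_\mu$
is then finite-dimensional. Put $\beta_{ia}=\max(x_i,\ka_i^a)$. The cells
$(i,c)$ of label $a$ are those with $\beta_{ia}\preceq c\prec\beta_{i,a-1}$.
Hence
\[
\frac{N_a(u+1)}{N_a(u)}=
\prod_i\frac{u+\beta_{i,a-1}}{u+\beta_{ia}}\quad(\sigma=1),\qquad
\frac{N_a(u+1)}{N_a(u)}=
\prod_i\frac{u+1-\beta_{ia}}{u+1-\beta_{i,a-1}}\quad(\sigma=-1).
\]
Comparison with \eqref{weight} shows that the stated rational function
satisfies $P_a(u+1)/P_a(u)=\La_a(\sigma u)/\La_{a+1}(\sigma u)$. A periodic
rational function is constant, so $P_a$ is the Drinfeld polynomial.
\end{proof}

\section{Dominance is necessary}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\mu^+$ be the dominant weight obtained by rearranging the $x_i$ within
each coset in weakly decreasing order. Write $x_i^+$ for its shifted
coordinates. For $i\le m$, choose $l_i\in x_i+\Z$ so that within each coset the
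$l_i$ increase strictly and exceed all the $x_j$. Choose
$l_{m+1},\dots,l_{m+n}$ in pairwise distinct cosets not used so far. Then $\la$
is antidominant, so $L(\la)=M(\la)$ \cite[\S4.8]{H}. By \eqref{ch1} and
\eqref{ch2},
\begin{equation}\label{two}
\operatorname{ch}H_\mu=\chi\prod_ih_{k_i},\qquad
\operatorname{ch}H_{\mu^+}=\chi\prod_ih_{k_i^+},
\end{equation}
where $k_i=l_i-x_i$ and $k_i^+=l_i-x_i^+$. In particular, both modules are
nonzero.

These characters differ. Otherwise, cancel $\chi$ and specialize the $n\ge2$
variables of the complete symmetric polynomials $h_k$ to $(1,z,0,\dots,0)$.
This gives $\prod_i(1-z^{k_i+1})=\prod_i(1-z^{k_i^++1})$, so the multisets
$\{k_i\}$ and $\{k_i^+\}$ coincide. But $\mu\ne\mu^+$, so the rearrangement
inequality, applied in each coset, gives $\sum_ik_i^2<\sum_i(k_i^+)^2$.

We now show that the two modules have $\Y$-singular vectors with the same
eigenvalues. Let $\mu'$ be any weight with $x'_i\preceq l_i$ for all $i$, and
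put $K=\sum_i(l_i-x'_i)$. By \eqref{ch1} and \eqref{ch2}, $H_{\mu'}$ has a
greatest $\gl_n$-weight, namely $(\la_{m+1}+K,\la_{m+2},\dots,\la_{m+n})$. Its
weight space is a line $\C v$, and $v$ is $\Y$-singular.

Suppose that $c=x'_1\prec l_1$. Comparing weights shows that $B_{1a}v=0$ for
$a>1$. By Lemma~\ref{top}(b), $B_{11}v$ spans the corresponding line in
$H_{\mu'+\ep_1}$. Apply \eqref{exch} with $b=a$ and $k=1$. In passing from
$\mu'+\ep_1$ to $\mu'$, the eigenvalue of $T_{11}(u)$ is unchanged. For $a>1$,
the eigenvalue of $T_{aa}(u)$ is multiplied by $(u+c)/(u+c+1)$. If $x_1'=l_1$,
use Lemma~\ref{top}(a) instead. By induction, the eigenvalues on $v$ are
\[
\La_1(u)=(u+d_1)\prod_{i=1}^m(u+l_i),\qquad
\La_a(u)=(u+d_a)\prod_{i=1}^m(u+x'_i)\quad(a>1).
\]
They are the same for $\mu'=\mu$ and $\mu'=\mu^+$.

By Theorem~\ref{main}, $H_{\mu^+}$ is irreducible. Suppose that $H_\mu$ is
irreducible too. Then the two modules are isomorphic, since an irreducible
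highest weight $\Y(\gl_n)$-module is determined by its highest weight
\cite[Chapter~3]{M3}. On both modules the coefficient of $u^m$ in $T_{aa}(u)$
is $D_{aa}-m+\sum_ix_i$. So the characters \eqref{two} are equal, a
contradiction.
\end{proof}

\end{document}
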